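\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbf S}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}

\begin{document}

\title[Capillary drops on a ball]{Alexandrov-type theorem for capillary drops on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact embedded CMC hypersurfaces that lie outside a round ball and meet its boundary at a constant angle $\theta\le\pi/2$. We prove that they are radial graphs over the wetted region. In $\R^3$ they therefore have genus zero, and they are spherical caps whenever the contact line is connected. In every dimension they are spherical caps whenever the wetted region is star-shaped. Neither stability nor confinement to a half-space is assumed. The main tool is a spherical reflection, run down to a radius determined by the contact angle. It also gives a sharp height estimate for all $\theta\in(0,\pi)$.
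\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Alexandrov \cite{Ale62}, round spheres are the only closed connected embedded hypersurfaces of constant mean curvature (CMC) in $\R^{n+1}$. The corresponding objects in capillarity are CMC hypersurfaces that meet a solid support at a constant angle. They describe weightless liquid drops in equilibrium. For a flat support the classification is due to Wente.

\begin{thmx}[\cite{Wen80}]\label{Thm-Wente}
A compact connected embedded CMC hypersurface in a half-space, which meets the boundary hyperplane transversally at a constant angle, is a spherical cap.
\end{thmx}

A second proof, through a Heintze--Karcher inequality, was given by Jia--Wang--Xia--Zhang \cite{JWXZ} and extended to singular hypersurfaces by Xia--Zhang \cite{XZ}.

The next support to consider is a round sphere. Here the known rigidity results for compact CMC hypersurfaces need an extra hypothesis. Nitsche \cite{Nit85} and Ros--Souam \cite{RS97} assume that the surface is a disk. Wang--Xia \cite{WX19} assume stability, inside or outside the ball, and also treat embedded hypersurfaces in a half-ball. L\'opez--Pyo \cite{LP13} study drops resting on a solid ball under restrictions on their position, such as a boundary lying in a hemisphere. For minimal hypersurfaces outside a ball see \cite{MM22,Yeon}, and for other rotational supports see \cite{LX26}.

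Inside the ball some hypothesis of this kind is necessary. Indeed, Carlotto--Franz--Schulz \cite{CFS22} constructed embedded free boundary minimal surfaces with connected boundary and arbitrary genus. To our knowledge it has been open whether the same can happen for a drop on the outside. Can such a drop have handles, and must it be a spherical cap if it has a single contact line? We answer both questions for contact angles $\theta\le\pi/2$, which include the free boundary case.

Throughout, $n\ge2$ and $D=\{x\in\R^{n+1}:|x|>1\}$, so that $\p D=\Sp^n$.

\begin{definition}\label{Defn-drop}
Let $\Sigma\subset\overline D$ be a smooth, compact, connected, embedded hypersurface with nonempty boundary $\Gamma=\Sigma\cap\Sp^n$, transversal to $\Sp^n$. Since $\overline D$ is simply connected, $D\setminus\Sigma$ has two components. The bounded one, $\Om$, is called a \emph{drop}, and $T=\overline\Om\cap\Sp^n$ is its \emph{wetted region}.

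We write $\nu$ for the outer unit normal of $\Om$ along $\Sigma$, and $H=\frac1n{\rm div}_\Sigma\nu$. The \emph{contact angle} $\theta:\Gamma\to(0,\pi)$ is measured inside $\Om$, that is, $\cos\theta=x\cdot\nu$. We call $\Sigma$ a \emph{capillary CMC hypersurface} if $H$ and $\theta$ are constant.
\end{definition}

By a spherical cap we mean the part of a round sphere that lies in $\overline D$. Our main result is the following.

\begin{theorem}\label{Thm-main}
Let $\Sigma\subset\R^3$ be a capillary CMC surface as in Definition \ref{Defn-drop}, with $\theta\le\pi/2$. Then $\Sigma$ has genus zero. If $\Gamma$ is connected, then $\Sigma$ is a spherical cap.
\end{theorem}

We say that $T$ is \emph{star-shaped} if there is a point $o$ in the interior of $T$, with $-o\notin T$, such that $T$ contains the minimizing arc from $o$ to each of its points. This allows $T$ to be much larger than a hemisphere. For example, it holds if either $T$ or its complement is convex.

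\begin{theorem}\label{Thm-star}
Let $\Sigma\subset\R^{n+1}$ be a capillary CMC hypersurface with $\theta\le\pi/2$. If $T$ is star-shaped, then $\Sigma$ is a spherical cap.
\end{theorem}

Both theorems rest on the next one. It allows a variable contact angle, as well as a gravitational attraction towards the center of the ball.

\begin{theorem}\label{Thm-graph}
Let $\Om$ be a drop with $\theta\le\pi/2$ along $\Gamma$. Suppose that $H=f(|x|)$ on $\Sigma$, where $f\in C^\infty([1,\infty))$ is non-increasing. Then $x\cdot\nu>0$ on $\Sigma\setminus\Gamma$, and $x\mapsto x/|x|$ is a homeomorphism of $\Sigma$ onto $T$.
\end{theorem}

For arbitrary angles we show that the spherical cap is the tallest drop. This is an analogue of Serrin's height estimate \cite{Ser69}.

\begin{theorem}\label{Thm-height}
Let $\Sigma$ be a capillary CMC hypersurface with $\theta\in(0,\pi)$. Then $H>0$ and
\begin{equation}\label{eq-height}
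\max_\Sigma|x|\le\frac{1+\sqrt{1-2H\cos\theta+H^2}}{H}.
\end{equation}
Equality holds if and only if $\Sigma$ is a spherical cap.
\end{theorem}

\begin{remark}\label{Rem-sharp}
We comment on the hypotheses.
\begin{enumerate}
\item For every $\theta$ and every $1\le k\le n-1$ there are capillary CMC hypersurfaces with $\Gamma\cong\Sp^k\times\Sp^{n-k-1}$, see Appendix \ref{App}. Hence connectedness of $\Gamma$ cannot be dropped from Theorem \ref{Thm-main}. For $n\ge3$ it cannot replace star-shapedness in Theorem \ref{Thm-star}.
\item The bound $\theta\le\pi/2$ is optimal in Theorem \ref{Thm-graph}, since $x\cdot\nu<0$ near any point of $\Gamma$ where $\theta>\pi/2$. We do not decide whether Theorems \ref{Thm-main} and \ref{Thm-star} hold for obtuse angles.
\end{enumerate}
\end{remark}

Let us describe the proof. We invert the part of $\Sigma$ outside the sphere $\{|x|=\rho\}$ and let $\rho$ decrease. Spherical reflection was introduced into capillarity by McCuan \cite{McC97}, who controlled the mean curvature of the inverted part by a second application of the maximum principle. Lemmas \ref{Lem-phi} and \ref{Lem-inversion} are versions of his computation. L\'opez--Pyo \cite{LP14} used the method to obtain radial graphs in cones when $H\le0$.

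In wedges and cones the inversions preserve the support. In our problem they do not: the inverted part runs into the ball, and it may touch $\Sigma$ non-tangentially at a point of $\Gamma$. We exclude this by comparing contact angles, in the same spirit as the exclusion of boundary contact for the shifted balls of \cite{JWXZ,XZ}. The main observation is that the inequality which controls the mean curvature of the inverted part also controls the angle at which it enters the ball. For constant $H$ and $\theta$, this angle exceeds $\theta$ as long as
\[
\rho^2>1-\frac{2\cos\theta}{H}.
\]
So for $\theta\le\pi/2$ the reflection can be continued all the way to $\rho=1$. Once $\Sigma$ is known to be a radial graph, the function
\begin{equation}\label{eq-psi}
\psi=x\cdot\nu-\cos\theta-\frac H2\left(|x|^2-1\right)
\end{equation}
is superharmonic and vanishes on $\Gamma$. Rigidity then follows from the boundary point lemma.

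\medskip
\noindent{\bf Organization of the paper.}
Section \ref{Sec-2} contains the identities and maximum principles that we need. The reflection is carried out in Section \ref{Sec-3}. Theorems \ref{Thm-main}--\ref{Thm-height} are proved in Section \ref{Sec-4}, and the examples are constructed in Appendix \ref{App}.

\section{Preliminaries}\label{Sec-2}

\subsection{Notations}
We write $r=|x|$ and $u=x\cdot\nu$, and $x^\top=x-u\nu$ for the tangential part of $x$. The shape operator of $\Sigma$ is $A={\rm d}\nu$, and $\mathring A=A-H\,{\rm Id}$. The symbols $\nabla$ and $\Delta$ refer to $\Sigma$. Along $\Gamma$, let $\mu$ and $\bar\nu$ be the outer unit conormals of $\Sigma$ and $T$, respectively. Then
\begin{equation}\label{eq-frame}
\nu=\cos\theta\,x+\sin\theta\,\bar\nu,\qquad
\mu=-\sin\theta\,x+\cos\theta\,\bar\nu,\qquad
x^\top=-\sin\theta\,\mu .
\end{equation}
For $\rho\ge1$ we set
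\[
\Sigma_\rho=\Sigma\cap\{r>\rho\},\qquad \Om_\rho=\Om\cap\{r>\rho\},\qquad I_\rho(x)=\frac{\rho^2x}{|x|^2}.
\]
A \emph{ray} is a half-line issuing from the origin. At a point of $\Sigma$ farthest from the origin, $\nu=x/r$ and $H\ge1/r$. In particular $H>0$ when $H$ is constant.

\subsection{Spherical reflection}
When $H=f(r)$, define on $\Sigma$
\[
\phi_\rho=u-\int_\rho^r sf(s)\,{\rm d}s .
\]

\begin{lemma}\label{Lem-phi}
If $H=f(r)$, then
\begin{equation}\label{eq-phi}
\nabla\phi_\rho=\mathring Ax^\top,\qquad
\Delta\phi_\rho=(n-1)\frac{f'(r)}{r}|x^\top|^2-|\mathring A|^2u .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla u=Ax^\top$ and $\nabla r=x^\top/r$, which gives the first formula. Next, $\nabla_Xx^\top=X-uAX$, and the Codazzi equation gives ${\rm div}\mathring A=(n-1)\nabla H$. Therefore
\[
{\rm div}(\mathring Ax^\top)=(n-1)\nabla H\cdot x^\top+{\rm tr}\big(\mathring A({\rm Id}-uA)\big)
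=(n-1)\frac{f'(r)}{r}|x^\top|^2-|\mathring A|^2u.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem-inversion}
Let $x\in\Sigma\setminus\Gamma$. At $I_\rho(x)$, the outer unit normal and the mean curvature of the boundary of $I_\rho(\Om)$ are
\begin{equation}\label{eq-inversion}
\nu^*=\nu-\frac{2u}{r^2}\,x,\qquad H^*=\frac{r^2H-2u}{\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_x$ be the reflection across $x^\perp$. Since ${\rm d}I_\rho=\rho^2r^{-2}R_x$, we get $\nu^*=R_x\nu$. Differentiating along $X\in T_x\Sigma$ yields ${\rm d}\nu^*(X)=R_x(AX-2ur^{-2}X)$. Hence the shape operator of $I_\rho(\Sigma)$ is conjugate to $\rho^{-2}(r^2A-2u\,{\rm Id})$.
\end{proof}

\subsection{A balancing formula}

\begin{lemma}\label{Lem-balance}
If $\Sigma$ is a capillary CMC hypersurface, then
\begin{equation}\label{eq-balance}
\int_\Gamma(\mathring A\mu\cdot\mu)\,\bar\nu=0\quad\text{in }\R^{n+1}.
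\end{equation}
\end{lemma}

\begin{proof}
The divergence theorem on $\Sigma$, $\Om$ and $T$ gives, in turn,
\[
\int_\Gamma\mu=-nH\int_\Sigma\nu,\qquad \int_\Sigma\nu=\int_Tx,\qquad \int_\Gamma\bar\nu=-n\int_Tx .
\]
Thus $\int_\Gamma(\mu-H\bar\nu)=0$. The vector $\Delta_\Gamma x$ is normal to $\Gamma$, and
\[
x\cdot\Delta_\Gamma x=-(n-1),\qquad \nu\cdot\Delta_\Gamma x=-(n-1)H+\mathring A\mu\cdot\mu .
\]
By \eqref{eq-frame} this means
\[
\sin\theta\,\Delta_\Gamma x=(n-1)(\mu-H\bar\nu)+(\mathring A\mu\cdot\mu)\,\bar\nu .
\]
Integrating over the closed manifold $\Gamma$ proves \eqref{eq-balance}.
\end{proof}

\subsection{Maximum principles}
Let $\mathcal M[w]=-\frac1n{\rm div}\big(Dw/\sqrt{1+|Dw|^2}\big)$ be the mean curvature of the graph of $w$ with respect to the upward normal.

\begin{lemma}\label{Lem-MP}
Let $U\subset\R^n$ be a bounded domain, let $F$ be Lipschitz, and let $w,w^*\in C^2(\overline U)$ satisfy
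\[
w^*\le w,\qquad \mathcal M[w]=F(\xi,w),\qquad \mathcal M[w^*]\le F(\xi,w^*)\qquad\text{in }U.
\]
\begin{enumerate}
\item If $w=w^*$ at some point of $U$, then $w\equiv w^*$.
\item If $w=w^*$ and $Dw=Dw^*$ at a point of $\p U$ near which $\p U$ is $C^2$, then $w\equiv w^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v=w-w^*\ge0$ satisfies $a_{ij}v_{ij}+b_iv_i+cv\le0$, with bounded coefficients and $(a_{ij})$ uniformly elliptic. Since $v\ge0$, we may replace $c$ by $\min\{c,0\}$. The assertions are then the strong maximum principle and the boundary point lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}.
\end{proof}

\section{Spherical reflection theorem}\label{Sec-3}

In this section $\Om$ is a drop with $H=f(r)$, where $f$ is smooth and non-increasing.

\begin{definition}\label{Defn-admissible}
A radius $\rho\ge1$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $u>0$ on $\Sigma_\rho$;
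\item[(b)] $|p||q|\le\rho^2$ for any two distinct points $p,q\in\Sigma$ on the same ray.
\end{enumerate}
\end{definition}

Every $\rho\ge\max_\Sigma r$ is admissible. It is immediate from the definition that the admissible radii form a closed half-line.

\begin{theorem}\label{Thm-reflection}
The radius $\bar\rho$ is admissible in each of the following cases:
\begin{enumerate}
\item[(A)] $\theta\le\pi/2$ along $\Gamma$, and $\bar\rho=1$;
\item[(B)] $H$ and $\theta$ are constant, $\theta>\pi/2$, and $\bar\rho=\sqrt{1-2\cos\theta/H}$.
\end{enumerate}
\end{theorem}

\subsection{Properties of admissible radii}

\begin{proposition}\label{Prop-admissible}
Let $\rho$ be admissible.
\begin{enumerate}
\item For $p\in\Sigma_\rho$, the segment $\{tp/|p|:\max\{1,\rho^2/|p|\}<t<|p|\}$ lies in $\Om$. Consequently
\begin{equation}\label{eq-inclusion}
I_\rho(\Om_\rho)\cap D\subset\Om,\qquad I_\rho(\Sigma_\rho)\cap D\subset\overline\Om .
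\end{equation}
\item $\phi_\rho$ is superharmonic and nonnegative on $\Sigma_\rho$.
\item If $p\in\Sigma_\rho$ and $q=I_\rho(p)\in D$, then
\begin{equation}\label{eq-comparison}
H^*(q)\le f(|q|)-2\rho^{-2}\phi_\rho(p)\le f(|q|).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (1)} By (b) the segment does not meet $\Sigma$, and by (a) its points near $p$ belong to $\Om$. So it lies in $\Om$, which also gives the second inclusion in \eqref{eq-inclusion}. If $y\in\Om_\rho$, its ray leaves $\Om$ at some $p\in\Sigma$ with $|p|>|y|$. Then $\rho^2/|p|<|I_\rho(y)|<|p|$. Hence $I_\rho(y)$ lies on the segment if it lies in $D$.

{\bf (2)} Superharmonicity follows from \eqref{eq-phi}, (a) and $f'\le0$. Since $\Sigma$ is connected and $\Gamma\ne\varnothing$, every component of $\Sigma_\rho$ has a nonempty frontier in $\Sigma$. This frontier is contained in $\{r=\rho\}$, where $\phi_\rho=u$, and $u\ge0$ on it by continuity. The minimum principle gives $\phi_\rho\ge0$.

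{\bf (3)} Write $r=|p|$. Since $f$ is non-increasing,
\[
2u(p)\ge2\phi_\rho(p)+(r^2-\rho^2)f(r).
\]
By \eqref{eq-inversion}, $H^*(q)\le f(r)-2\rho^{-2}\phi_\rho(p)$. Finally $f(r)\le f(|q|)$, because $|q|<r$.
\end{proof}

The next lemma shows that the inverted part stays away from the contact line.

\begin{lemma}\label{Lem-contact}
Assume {\rm(A)} or {\rm(B)}, and let $\rho>\bar\rho$ be admissible. Then $I_\rho(\Sigma_\rho)\cap\Gamma=\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $q=I_\rho(p)\in\Gamma$ with $p\in\Sigma_\rho$, so that $p=\rho^2q$. Write $\theta=\theta(q)$, and define $\theta^*\in[0,\pi]$ by
\[
\cos\theta^*=\nu^*(q)\cdot q=-\frac{u(p)}{\rho^2}.
\]

{\bf Claim.} $\theta^*>\max\{\theta,\pi/2\}$.

Since $u(p)>0$, we have $\theta^*>\pi/2$, which settles case (A). In case (B), the inequality $\phi_\rho(p)\ge0$ reads $u(p)\ge\frac H2(\rho^4-\rho^2)$. Hence
\[
\cos\theta^*\le-\frac H2(\rho^2-1)<-\frac H2(\bar\rho^2-1)=\cos\theta,
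\]
and the claim follows.

Choose $\beta$ with $\max\{\theta,\pi/2\}<\beta<\theta^*$, and put $e=\sin\beta\,q-\cos\beta\,\bar\nu(q)$. Then
\begin{equation}\label{eq-e}
e\cdot q>0,\qquad e\cdot\nu(q)=\sin(\beta-\theta)>0 .
\end{equation}
Since $\cos\beta<0$ and $\bar\nu\cdot\nu^*\le\sin\theta^*$, we also have
\[
e\cdot\nu^*(q)\le\sin\beta\cos\theta^*-\cos\beta\sin\theta^*=\sin(\beta-\theta^*)<0 .
\]
Near $q$, the set $I_\rho(\Om_\rho)$ is a smooth domain with outer normal $\nu^*$. So for small $t>0$ the point $q+te$ belongs to $I_\rho(\Om_\rho)\cap D$, and hence to $\Om$ by \eqref{eq-inclusion}. On the other hand, \eqref{eq-e} shows that $q+te\notin\Om$ for small $t>0$. This is a contradiction.
\end{proof}

\subsection{Proof of the reflection theorem}

\begin{proof}[Proof of Theorem \ref{Thm-reflection}]
Let $\rho$ be the smallest admissible radius, and suppose that $\rho>\bar\rho$. In particular $\rho>1$. We write $I=I_\rho$ and $\Sigma^*=I(\Sigma_\rho)$.

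\medskip
\noindent{\bf Step 1.} One of the following occurs:
\begin{enumerate}
\item[(i)] $\Sigma^*\cap\Sigma\ne\varnothing$;
\item[(ii)] there is $x_0\in\Sigma$ with $|x_0|=\rho$ and $u(x_0)=0$.
\end{enumerate}

Take $\rho_j\nearrow\rho$ with $\rho_j>1$. After passing to a subsequence, either (a) fails for all $\rho_j$ or (b) fails for all $\rho_j$.

In the first case there are $x_j\in\Sigma$ with $u(x_j)\le0$ and $\rho_j<|x_j|\le\rho$. A limit point $x_0$ has $|x_0|=\rho$ and $u(x_0)\le0$. If $u(x_0)<0$, the ray through $x_0$ enters $\Om$ at $x_0$. It leaves $\Om$ at some $p\in\Sigma$ with $|p||x_0|>\rho^2$, contrary to (b). So (ii) holds.

In the second case there are $p_j,q_j\in\Sigma$ on a common ray with $|p_j|>|q_j|$ and $\rho_j^2<|p_j||q_j|\le\rho^2$. Along a subsequence they converge to points $p,q$ on a common ray with $|p||q|=\rho^2$. If $p\ne q$, then $p\in\Sigma_\rho$ and $q=I(p)$, which is (i). If $p=q$, then $|p|=\rho$, and the radial chords $p_j-q_j$ of the embedded hypersurface $\Sigma$ shrink to $p$. So the radial direction is tangent to $\Sigma$ at $p$, which is (ii).

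\medskip
\noindent{\bf Step 2.} Alternative (ii) implies (i).

At $x_0$, the map ${\rm d}I$ preserves $T_{x_0}\Sigma$ and fixes $\nu(x_0)$. Near $x_0$ we may therefore write $\Sigma$ and $I(\Sigma)$ as graphs
\[
x_0+\xi+w(\xi)\nu(x_0),\qquad x_0+\xi+w^*(\xi)\nu(x_0),\qquad \xi\in T_{x_0}\Sigma,
\]
with $\Om$ and $I(\Om)$ below them. Both functions vanish at $0$ together with their gradients. The part $\Sigma^*$ of the second graph lies over
\[
U=\{\xi:\ |x_0+\xi+w^*(\xi)\nu(x_0)|<\rho\}.
\]
Since $x_0$ is a nonzero vector of $T_{x_0}\Sigma$, the set $U$ has smooth boundary near $0\in\p U$. Restrict $U$ to a small neighborhood of $0$ in which it is connected. By \eqref{eq-inclusion} and \eqref{eq-comparison}, the hypotheses of Lemma \ref{Lem-MP} hold with $F(\xi,t)=f(|x_0+\xi+t\nu(x_0)|)$. Part (2) of that lemma gives $w\equiv w^*$, so $\Sigma^*$ meets $\Sigma$.

\medskip
\noindent{\bf Step 3.} If $q\in\Sigma^*\cap\Sigma$, then a neighborhood of $q$ in $\Sigma^*$ lies in $\Sigma$, and $\phi_\rho(I(q))=0$.

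By Lemma \ref{Lem-contact}, $q\in D$. By \eqref{eq-inclusion}, $\Sigma^*$ and $\Sigma$ are tangent at $q$, with the same outer normal and with $\Sigma^*$ on the inner side. By \eqref{eq-comparison} and Lemma \ref{Lem-MP}(1), they coincide near $q$. Hence $H^*(q)=f(|q|)$, and \eqref{eq-comparison} forces $\phi_\rho(I(q))=0$.

\medskip
\noindent{\bf Conclusion of the proof.}
By Steps 1 and 2 there is $q\in\Sigma^*\cap\Sigma$. Let $\Sigma'$ be the component of $\Sigma_\rho$ containing $I(q)$. By Step 3, Proposition \ref{Prop-admissible}(2) and the strong maximum principle, $\phi_\rho\equiv0$ on $\Sigma'$. Then \eqref{eq-phi} and (a) give $\mathring A\equiv0$ on $\Sigma'$.

The function $r$ attains a maximum on $\Sigma'$. So $\Sigma'$ lies in a round sphere $S$, with center $c$ and radius $1/H_0$ say, and $\nu=H_0(x-c)$ on $\Sigma'$. Moreover $f=H_0$ on the interval $r(\Sigma')$, whose left endpoint is $\rho$. Therefore
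\[
0=\phi_\rho=\frac{H_0}{2}\left(\rho^2+H_0^{-2}-|c|^2\right)\quad\text{on }\Sigma'.
\]
This says that $S$ is orthogonal to $\{r=\rho\}$, and so $I(S)=S$.

Put $S^+=S\cap\{r>\rho\}$ and $S^-=S\cap\{1<r<\rho\}$. Both sets are connected, because $n\ge2$. Since $\Sigma'$ is open and closed in $S^+$, we have $\Sigma'=S^+$, and thus $S^-\subset\Sigma^*$. The set $S^-\cap\Sigma$ contains $q$ and is closed in $S^-$. By Step 3 it is also open in $S^-$. Hence $S^-\subset\Sigma$.

If $S$ meets $\Sp^n$, then $\overline{S^-}\subset\Sigma$ contains a point $q'\in\Gamma$, and $I(q')\in S^+\subset\Sigma_\rho$. This contradicts Lemma \ref{Lem-contact}. Otherwise $S\subset\Sigma\setminus\Gamma$. Then $\Sigma=S$ by connectedness, which contradicts $\Gamma\neq\varnothing$. So $\rho\le\bar\rho$.
\end{proof}

\section{Proof of the Alexandrov-type theorems}\label{Sec-4}

\begin{proof}[Proof of Theorem \ref{Thm-graph}]
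By Theorem \ref{Thm-reflection}, the radius $1$ is admissible. Condition (a) says that $u>0$ on $\Sigma\setminus\Gamma$. Two distinct points of $\overline D$ on one ray satisfy $|p||q|>1$, so by (b) the radial projection is injective on $\Sigma$.

The projection is the identity on $\Gamma$, and by Proposition \ref{Prop-admissible}(1) it maps $\Sigma\setminus\Gamma$ into $T$. Conversely, the ray through a point of $T\setminus\Gamma$ enters the bounded set $\Om$, and so it meets $\Sigma$. Thus the projection is a continuous bijection of the compact set $\Sigma$ onto $T$.
\end{proof}

From now on $H$ and $\theta$ are constant. The function $\psi$ in \eqref{eq-psi} equals $\phi_1-\cos\theta$. By Lemma \ref{Lem-phi},
\begin{equation}\label{eq-psi-system}
\nabla\psi=\mathring Ax^\top,\qquad \Delta\psi=-|\mathring A|^2u,\qquad \psi|_\Gamma=0 .
\end{equation}

\begin{proposition}\label{Prop-dichotomy}
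Let $\Sigma$ be a capillary CMC hypersurface with $\theta\le\pi/2$ which is not a spherical cap. Then $\psi>0$ on $\Sigma\setminus\Gamma$. At every point of $\Gamma$, the conormal $\mu$ is a principal direction and $\mathring A\mu\cdot\mu>0$.
\end{proposition}

\begin{proof}
By Theorem \ref{Thm-graph}, $u>0$ on $\Sigma\setminus\Gamma$, so $\psi$ is superharmonic. If $\psi\equiv0$, then $\mathring A\equiv0$, and $\Sigma$ is a spherical cap since $H>0$. Hence $\psi>0$ on $\Sigma\setminus\Gamma$, and $\p_\mu\psi<0$ on $\Gamma$ by the boundary point lemma. Along $\Gamma$, \eqref{eq-frame} and \eqref{eq-psi-system} give
\[
(\p_\mu\psi)\,\mu=\nabla\psi=-\sin\theta\,\mathring A\mu,
\]
which proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
By Theorem \ref{Thm-graph}, $\Sigma$ is homeomorphic to a domain in $\Sp^2$. So it has genus zero and $\chi(\Sigma)=2-b$, where $b$ is the number of components of $\Gamma$.

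Suppose that $\Sigma$ is not a spherical cap. We use the index argument of Hopf \cite{Hopf} and Nitsche \cite{Nit85}. By Proposition \ref{Prop-dichotomy}, there is no umbilic on $\Gamma$, and the line field of the smaller principal curvature is tangent to $\Gamma$. The Hopf differential is holomorphic and not identically zero. So there are finitely many umbilics, and each has negative index. The Poincar\'e--Hopf theorem gives $2-b\le0$. Thus $\Gamma$ is not connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-star}]
Let $T$ be star-shaped with respect to $o$. The minimizing arc from $o$ to a point $x\in\Gamma$ lies in $T$. It arrives at $x$ with velocity a positive multiple of $(o\cdot x)x-o$. Hence $o\cdot\bar\nu\le0$ on $\Gamma$, with strict inequality at a point of $\Gamma$ nearest to $o$. If $\Sigma$ were not a spherical cap, Proposition \ref{Prop-dichotomy} would give
\[
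\int_\Gamma(\mathring A\mu\cdot\mu)\,(o\cdot\bar\nu)<0,
\]
contrary to \eqref{eq-balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-height}]
Let $p\in\Sigma$ be a point where $r$ attains its maximum $R$. Then $u(p)=R$ and $H\ge1/R>0$. Let $R_0$ denote the right-hand side of \eqref{eq-height}. It is the larger root of the concave quadratic
\[
P(t)=t-\cos\theta-\frac H2(t^2-1),
\]
and $\psi(p)=P(R)$.

\medskip
\noindent{\bf Case 1.} $\theta\le\pi/2$. By Theorem \ref{Thm-graph} and \eqref{eq-psi-system}, $\psi$ is superharmonic and nonnegative on $\Sigma$.

\medskip
\noindent{\bf Case 2.} $\theta>\pi/2$. With $\bar\rho$ as in case (B) of Theorem \ref{Thm-reflection}, we have $\psi=\phi_{\bar\rho}$ and $R_0=H^{-1}+\sqrt{H^{-2}+\bar\rho^2}>\bar\rho$. So we may assume that $R>\bar\rho$. Then $\psi$ is superharmonic and nonnegative on $\Sigma_{\bar\rho}\ni p$, by Theorem \ref{Thm-reflection} and Proposition \ref{Prop-admissible}(2).

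\medskip
In both cases $P(R)\ge0$, and hence $R\le R_0$. If $R=R_0$, then $\psi$ vanishes near $p$ by the strong maximum principle, and $\mathring A=0$ near $p$ by \eqref{eq-psi-system}. Since $\Sigma\setminus\Gamma$ is connected and real analytic, $\Sigma$ is a spherical cap. Conversely, on a spherical cap \eqref{eq-psi-system} gives $\psi\equiv0$. Then $P(R)=0$, and $R\ge1/H$ forces $R=R_0$.
\end{proof}

\appendix
\section{Non-spherical drops}\label{App}

We verify Remark \ref{Rem-sharp}(1) by a standard reduction to an ordinary differential equation.

\begin{proposition}
Let $\theta\in(0,\pi)$ and $1\le k\le n-1$, and put $m=n-k$. For all sufficiently large $H$ there is a capillary CMC hypersurface with mean curvature $H$ and contact angle $\theta$ which is diffeomorphic to the product of $\Sp^k$ and a closed $m$-ball.
\end{proposition}

\begin{proof}
Write $x=(y,z)\in\R^{k+1}\times\R^m$ and $\varepsilon=m/(nH)$. We look for an $O(k+1)\times O(m)$-invariant hypersurface, generated by a curve in the coordinates $(\alpha,\beta)$ defined by $|y|=1+\varepsilon\alpha$ and $|z|=\varepsilon\beta$. Let $\kappa$ be the curvature of this curve and $(\nu_\alpha,\nu_\beta)$ its unit normal. The mean curvature equation is
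\begin{equation}\label{eq-ODE}
\kappa+(m-1)\frac{\nu_\beta}{\beta}+\frac{\varepsilon k\,\nu_\alpha}{1+\varepsilon\alpha}=m,
\end{equation}
and $\Sp^n$ corresponds to the curve
\begin{equation}\label{eq-wall}
\alpha+\tfrac\varepsilon2(\alpha^2+\beta^2)=0.
\end{equation}

We start at $(\sigma,0)$ with normal $(1,0)$, where $\sigma$ ranges over a compact interval $J\subset(0,2)$ with $1-\cos\theta$ in its interior. Near this point, \eqref{eq-ODE} is equivalent to the following system for $\alpha(\beta)$ and $\eta(\beta)=\nu_\beta$:
\[
\eta(\beta)=\beta^{1-m}\int_0^\beta t^{m-1}\Big(m-\frac{\varepsilon k\sqrt{1-\eta^2}}{1+\varepsilon\alpha}\Big){\rm d}t,\qquad
\alpha(\beta)=\sigma-\int_0^\beta\frac{\eta\,{\rm d}t}{\sqrt{1-\eta^2}} .
\]
The contraction principle solves it on a fixed short interval, with continuous dependence on $(\varepsilon,\sigma)$ for small $\varepsilon\ge0$. The resulting hypersurface is $C^2$ across $\{z=0\}$, and hence smooth by elliptic regularity. For $\beta>0$, \eqref{eq-ODE} is a regular equation, so the solution can be continued with continuous dependence in $C^1$.

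For $\varepsilon=0$ the solution is the unit circle centered at $(\sigma-1,0)$. It crosses \eqref{eq-wall} transversally, at the angle $\arccos(1-\sigma)$. So for small $\varepsilon>0$ and all $\sigma\in J$, the solution is an embedded arc up to its first crossing of \eqref{eq-wall}. This crossing is transversal, and its angle is continuous in $\sigma$ and uniformly close to $\arccos(1-\sigma)$. By the intermediate value theorem the angle equals $\theta$ for some $\sigma\in J$. The corresponding arc generates the required hypersurface.
\end{proof}

\end{document}
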